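\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of a second order estimate]
{A short proof of the second order estimate for a class of complex Hessian
equations on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dong's second order estimate for $\Gamma_{k+1}$
solutions of complex Hessian equations with gradient terms on compact Hermitian
manifolds. The maximum principle is applied to the trace. The third order terms
are controlled by an inequality of Aubin--Yau type, which follows from one
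identity and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a compact Hermitian manifold of complex dimension
$n\geq 2$. We fix a smooth $(1,0)$-form $a$, a real $(1,1)$-form $\chi(z,u)$
depending smoothly on $(z,u)\in M\times\mathbb{R}$, and a smooth positive
function $\psi(z,v,u)$ on $(T^{1,0}M)^*\times\mathbb{R}$. To a real function
$u$ on $M$ we attach the form
\begin{equation}\label{g}
g=\chi(z,u)+\sqrt{-1}\,a\wedge\ov\partial u-\sqrt{-1}\,\ov a\wedge\partial u
+\sqrt{-1}\,\partial\ov\partial u
\end{equation}
and the vector $\lambda=(\lambda_1,\dots,\lambda_n)$ of its eigenvalues relative
to $\omega$. The equation under study is
\begin{equation}\label{eqn}
Q(\lambda):=\sum_{s=1}^k\alpha_s\sigma_s(\lambda)=\psi(z,Du,u).
\end{equation}
Here $1\leq k\leq n$, the constants $\alpha_s\geq0$ are fixed, $\alpha_k>0$, and
$\sigma_s$ is the elementary symmetric polynomial of degree $s$. As usual
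$\sigma_0=1$, and $\sigma_s=0$ when $s$ is negative or exceeds the number of
variables. The G\aa rding cones are
\[
\Gamma_s=\{\lambda\in\mathbb{R}^n:\sigma_1(\lambda)>0,\dots,\sigma_s(\lambda)>0\},
\qquad s\leq n.
\]
To include the case $k=n$ we put $\Gamma_{n+1}:=\Gamma_n$.

Gradient terms of these two kinds occur in the Fu--Yau equation \cite{FY} and in
the equation behind the Gauduchon conjecture \cite{STW}. In their work on the
real version of \eqref{eqn}, Li--Ren--Wang isolated the following condition.

\begin{definition}[\cite{LiRW}]
The operator $Q$ is \emph{quotient concave} if for each $1\leq l\leq k-1$ there
is a polynomial $S_l=\sigma_l+\sum_{s<l}\beta^l_s\sigma_s$, with constant
$\beta_s^l$, for which $(Q/S_l)^{1/(k-l)}$ is concave. We only ask that these
functions be defined and concave on $\Gamma_{k+1}$.
\end{definition}

Our purpose is to give a short proof of the following theorem of Dong.

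\begin{theorem}[\cite{Dong}]\label{thm1}
Assume that $Q$ is quotient concave and that $\chi(z,u)\geq\varepsilon\omega$
for some $\varepsilon>0$. If $u\in C^\infty(M)$ solves \eqref{eqn} and
$\lambda\in\Gamma_{k+1}$ at every point of $M$, then
\[
|D\ov Du|_\omega\leq C.
\]
The constant $C$ is determined by $(M,\omega)$, $\varepsilon$, $n$, $k$, the
data $Q$, $\chi$, $\psi$, $a$ of the equation, $\sup_M|u|$ and $\sup_M|Du|$.
\end{theorem}

\begin{remark}\label{rem}
The only consequence of quotient concavity that we use is that \emph{$\log Q$ is
concave on $\Gamma_{k+1}$}, so the theorem holds under this hypothesis alone.
The implication is trivial for $k=1$. For $k\geq2$, the function
$S_1=\sigma_1+\beta^1_0$ has no zero on the cone, hence is positive there, and
\[
\log Q=(k-1)\log\big((Q/S_1)^{1/(k-1)}\big)+\log S_1
\]
is a sum of concave functions.
\end{remark}

For $Q=\sigma_k$ without gradient terms, the second order estimate is due to
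Hou--Ma--Wu \cite{HMW} in the K\"ahler case, and to Sz\'ekelyhidi \cite{Sz} and
D.~Zhang \cite{DZhang} in the Hermitian case. General right hand sides
$\psi(z,Du,u)$ were treated for real equations, under convexity assumptions on
the solution, in \cite{GRW,LRW,LiRW}. That method was carried over to complex
equations by Phong--Picard--Zhang \cite{PPZ}, Dong--Li \cite{DL} and Dong
\cite{Dong}. The proof in \cite{Dong} uses a high power sum of the shifted
eigenvalues. It compares five families of third order terms and ends with an
iteration over the possible gaps between consecutive eigenvalues.

Chu \cite{Chu} simplified the argument of \cite{GRW} by working with the largest
eigenvalue, while keeping the iteration; see also Lu \cite{Lu}. In the Hermitian
setting the largest eigenvalue was used by Chen--Tu--Xiang \cite{CTX} for
$\sigma_k$, and by Dong--Zhang \cite{DZ} for sums of Hessian operators
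satisfying a real root condition. These two papers are the closest later work.
They allow certain solutions outside $\Gamma_{k+1}$, which we do not treat. Both
rest on complex versions of a concavity inequality of R.~Zhang, whose proofs
require a long case analysis.

We return instead to the test quantity of Aubin \cite{Aubin} and Yau \cite{Yau},
the trace of $g$, and add a constant to it. Shankar--Yuan \cite{SY} used such a
shifted trace for semiconvex solutions of the real $\sigma_2$ equation. The new
point here is Lemma \ref{key}: the Cauchy--Schwarz argument of Aubin and Yau
extends from the determinant to $Q$, by means of the identity \eqref{identity}.
As a result we never order or differentiate the eigenvalues, and we distinguish
no cases according to their sizes. The other ingredients are known. A large
multiple of $|Du|^2$ absorbs the second derivatives of $\psi$, as in
\cite{GRW,PPZ}, and an exponential weight absorbs the small loss caused by the
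torsion and by $a$, as in \cite{DL,Dong}.

Section 2 contains elementary bounds for $Q$ and the routine differentiation of
the equation. Section 3 contains the proof of Theorem \ref{thm1}. The only
results quoted without proof are Lemma \ref{sigma} and the commutation formulas
for the Chern connection.

\section{Preliminaries}

We write $C$ for constants with the dependence allowed in Theorem \ref{thm1},
and $O(X)$ for a quantity of modulus at most $CX$. Since
$\Gamma_{k+1}\subset\Gamma_2$, we have
$|\lambda|^2=\sigma_1^2-2\sigma_2<\sigma_1^2$. It is therefore enough to bound
$\sigma_1(\lambda)$ from above. Let $r$ be the least index with $\alpha_r>0$. If
$r=1$, then $\sigma_1\leq\psi/\alpha_1$ and we are done. \emph{From now on
$2\leq r\leq k$.}

Let $(\mu|j)$ be the vector $\mu$ with its $j$-th entry deleted, and let
$(\mu|ij)$ be $\mu$ with the $i$-th and $j$-th entries deleted.

\begin{lemma}\label{sigma}
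For $\mu\in\mathbb{R}^m$ and $l\geq0$:
\begin{itemize}
\item[(1)] $\sigma_l(\mu)=\sigma_l(\mu|j)+\mu_j\sigma_{l-1}(\mu|j)$ and
$\sum_j\sigma_l(\mu|j)=(m-l)\sigma_l(\mu)$;
\item[(2)] $\sum_j\mu_j^2\sigma_{l-1}(\mu|j)
=\sigma_1(\mu)\sigma_l(\mu)-(l+1)\sigma_{l+1}(\mu)$;
\item[(3)] $\sigma_{l-1}(\mu)\sigma_{l+1}(\mu)\leq\sigma_l(\mu)^2$;
\item[(4)] if $2\leq l\leq m$ and $\mu\in\Gamma_l$, then
$(\mu|j)\in\Gamma_{l-1}$.
\end{itemize}
\end{lemma}

Here (1) and (2) follow by comparing monomials, (3) is a weak form of Newton's
inequality, and (4) is a standard property of the cones; see \cite{HS}.

Put $Q^i=\partial Q/\partial\lambda_i$,
$Q^{ij}=\partial^2Q/\partial\lambda_i\partial\lambda_j$, and
\[
F^i=\frac{Q^i}{Q},\qquad b^{ij}=\frac{Q^{ij}}{Q},\qquad
H^{ij}=F^iF^j-b^{ij},\qquad t_i=\frac{Q}{Q^i}-\lambda_i .
\]
Since $Q$ is affine in each variable, $b^{ii}=0$. The matrix $(H^{ij})$ is the
Hessian of $-\log Q$, so by Remark \ref{rem}
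\[
H(\xi):=\sum_{i,j}H^{ij}\xi_i\ov{\xi_j}\geq0\qquad
\text{for all }\xi\in\mathbb{C}^n .
\]

\begin{lemma}\label{bounds}
There is a uniform constant $C_0\geq1$ such that, at every point of $M$ and for
all $i\neq j$, we have $Q^i>0$, $Q^{ij}>0$ and
\begin{itemize}
\item[(1)] $0\leq t_i\leq C_0$;
\item[(2)] $(|\lambda_j|+t_i)\,b^{ij}\leq C_0F^i$;
\item[(3)] $\sum_p\lambda_p^2\,b^{ip}\leq(\sigma_1(\lambda)-\lambda_i)F^i$;
\item[(4)] $F^i\leq(\sigma_1(\lambda)-\lambda_i)\,b^{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=(\lambda|i)$ and $\nu=(\lambda|ij)$. With sums over $r\leq s\leq k$,
\begin{equation}\label{expand}
\begin{aligned}
Q^i&=\sum\alpha_s\sigma_{s-1}(\mu),&\qquad
t_iQ^i&=\sum\alpha_s\sigma_s(\mu),\\
Q^{ij}&=\sum\alpha_s\sigma_{s-2}(\nu),&
Q^i-\lambda_jQ^{ij}&=\sum\alpha_s\sigma_{s-1}(\nu).
\end{aligned}
\end{equation}
By Lemma \ref{sigma}(4), $\sigma_l(\mu)$ and $\sigma_{l-1}(\nu)$ are positive
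for $1\leq l\leq k$, except that both vanish if $l=k=n$. In particular
$Q^i,Q^{ij}>0$. As $i$ and $j$ are arbitrary, the sum in Lemma \ref{sigma}(1)
gives
\begin{equation}\label{delete}
0\leq\sigma_l(\mu)\leq n\sigma_l(\lambda),\qquad
0\leq\sigma_{l-1}(\nu)\leq n\sigma_{l-1}(\mu)\qquad(1\leq l\leq k).
\end{equation}

By Newton's inequality, the ratios $\rho_l=\sigma_l(\mu)/\sigma_{l-1}(\mu)$
satisfy $\rho_1\geq\dots\geq\rho_k\geq0$. Hence $0\leq t_i\leq\rho_r$ by
\eqref{expand}, and (1) follows from
\[
\rho_r^{\,r}\leq\rho_1\cdots\rho_r=\sigma_r(\mu)\leq n\sigma_r(\lambda)
\leq n\psi/\alpha_r .
\]

By \eqref{expand} and \eqref{delete}, $0\leq Q^i-\lambda_jQ^{ij}\leq nQ^i$, so
$|\lambda_j|Q^{ij}\leq nQ^i$. Next,
$\rho_r\sigma_{s-2}(\mu)\leq\rho_r^{\,s-r}\sigma_{r-1}(\mu)$ for
$r\leq s\leq k$. For $s=r$ this says $\rho_r\leq\rho_{r-1}$, and for $s>r$ it
follows from $\rho_l\leq\rho_r$ for $l\geq r$. Thus
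\[
t_iQ^{ij}\leq n\sum\alpha_s\rho_r\sigma_{s-2}(\mu)
\leq C\alpha_r\sigma_{r-1}(\mu)\leq CQ^i,
\]
which proves (2).

For (3), apply Lemma \ref{sigma}(2) to $\mu$ with $l=s-1$, discard the term
$-s\sigma_s(\mu)\leq0$, multiply by $\alpha_s$ and sum. Finally, Newton's
inequality for $\nu$ gives
$\sigma_{s-1}(\nu)\leq\sigma_1(\nu)\sigma_{s-2}(\nu)$ for $2\leq s\leq k$. So
$Q^i\leq(\lambda_j+\sigma_1(\nu))Q^{ij}$ by \eqref{expand}, and this is (4).
\end{proof}

The quantity we shall estimate is the smooth function
\[
W=\operatorname{tr}_\omega g+3nC_0^2=\sigma_1(\lambda)+3nC_0^2 .
\]
We have $W\geq1+|\lambda|$, so Lemma \ref{bounds}(1) and (4) give
\begin{equation}\label{W}
1\leq WF^i,\qquad F^i\leq2Wb^{ij}\quad(i\neq j).
\end{equation}

We turn to the derivatives of the equation. At a given point we use coordinates
in which $\omega_{i\bar j}=\delta_{ij}$ and $g_{i\bar j}=\lambda_i\delta_{ij}$.
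Indices appended to $u$, $g$, $W$ denote covariant derivatives for the Chern
connection $D$, read from left to right. For example,
$g_{p\bar qi\bar j}=D_{\bar j}D_ig_{p\bar q}$. We write
$|D_ig|^2=\sum_{p,q}|g_{p\bar qi}|^2$, $|Dh|_F^2=\sum_iF^i|D_ih|^2$, and
\[
m_i=\Big(1+\sum_p|u_{pi}|^2+\sum_p|u_{p\bar i}|^2\Big)^{1/2},\qquad
\cF=\sum_iF^i,\qquad \cE=\sum_iF^im_i^2 .
\]
Since $\lambda_i=u_{i\bar i}+O(1)$, the first inequality in \eqref{W} yields
\begin{equation}\label{E}
\cF\leq\cE,\qquad C^{-1}W^2\leq\sum_im_i^2\leq W\cE .
\end{equation}

Let $T$ be the torsion of $D$. Because $Du=O(1)$ and $u_{p\bar q}=O(W)$, the
standard commutation formulas (see \cite{TW}) take the form
\begin{equation}\label{commute}
\begin{gathered}
u_{p\bar q}=u_{\bar qp},\qquad u_{pi}=u_{ip}+O(1),\qquad
u_{pi\bar q}=u_{p\bar qi}+O(1),\\
u_{p\bar qi}=u_{i\bar qp}-\sum_lT^l_{ip}u_{l\bar q},\qquad
u_{j\bar ji\bar i}=u_{i\bar ij\bar j}
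+2\re\sum_l\ov{T^l_{ji}}\,u_{j\bar li}+O(W).
\end{gathered}
\end{equation}
Differentiating
$g_{p\bar q}=\chi_{p\bar q}+u_{p\bar q}+a_pu_{\bar q}+\ov{a_q}u_p$, we get
\begin{align}
g_{p\bar qi}&=u_{p\bar qi}+a_pu_{i\bar q}+\ov{a_q}u_{pi}+O(1),\label{dg}\\
g_{p\bar pq\bar q}&=u_{p\bar pq\bar q}+2\re(\ov{a_p}u_{p\bar qq})
+O(W+|u_{pq}|).\label{ddg}
\end{align}
From \eqref{commute} and \eqref{dg} it follows that
\begin{gather}
g_{p\bar qi}=g_{i\bar qp}+O(W),\label{codazzi}\\
u_{li\bar i}=g_{i\bar il}+O(m_i),\qquad
u_{\bar li\bar i}=\ov{u_{l\bar ii}}=\ov{g_{i\bar il}}+O(m_i).\label{third}
\end{gather}
In \eqref{codazzi} the terms $\ov{a_q}u_{pi}$ and $\ov{a_q}u_{ip}$ have
cancelled up to $O(1)$. Now subtract \eqref{ddg} for $(p,q)=(i,j)$ from
\eqref{ddg} for $(p,q)=(j,i)$, and use \eqref{commute}. The third derivatives
that remain are $u_{j\bar li}$, $u_{j\bar ii}$ and
$u_{i\bar jj}=u_{j\bar ji}+O(W)$. Since $u_{p\bar qi}=O(|D_ig|+m_i)$ by
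\eqref{dg}, we obtain
\begin{equation}\label{fourth}
g_{j\bar ji\bar i}=g_{i\bar ij\bar j}+O(|D_ig|+m_i+W).
\end{equation}

Write the equation as $\log Q=f(z,Du,u)$, where $f=\log\psi$. For real functions
$h$ define
\[
Lh=\sum_iF^iD_{\bar i}D_ih+2\re\sum_i\big(F^i\ov{a_i}-f_{v_i}\big)D_ih .
\]
This is the linearized operator without its zeroth order term. The good third
order terms are collected in
\begin{equation}\label{G}
\cG=\sum_lH(g_{1\bar1l},\dots,g_{n\bar nl})
+\sum_{p,q,l}b^{pq}|g_{p\bar ql}|^2 ,
\end{equation}
in which every summand is nonnegative.

\begin{lemma}\label{calc}
For a large uniform constant $B$, let $w=|Du|^2+B(\sup_Mu-u)\geq0$. Then
\begin{align}
LW&\geq\cG-C\sum_iF^i|D_ig|-CW\cE,\label{LW}\\
Lw&\geq\tfrac12\cE-C.\label{Lw}
\end{align}
\end{lemma}

\begin{proof}
Since $\sigma_s(\lambda)$ is the sum of the principal $s\times s$ minors of $g$
in a unitary frame, we have $D_lQ=\sum_iQ^ig_{i\bar il}$ and
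\[
D_{\bar l}D_lQ=\sum_iQ^ig_{i\bar il\bar l}
+\sum_{p,q}Q^{pq}\big(g_{p\bar pl}\,\ov{g_{q\bar ql}}-|g_{p\bar ql}|^2\big).
\]
Applying $D_l$ and $\sum_lD_{\bar l}D_l$ to $\log Q=f$ therefore gives
\begin{align}
\sum_iF^ig_{i\bar il}
&=\sum_p(f_{v_p}u_{pl}+f_{\bar v_p}u_{\bar pl})+O(1),\label{once}\\
\sum_{i,l}F^ig_{i\bar il\bar l}-\cG
&=\sum_{p,l}(f_{v_p}u_{pl\bar l}+f_{\bar v_p}u_{\bar pl\bar l})
+O\Big(\sum_pm_p^2\Big).\label{twice}
\end{align}
By \eqref{third} and \eqref{E}, the right side of \eqref{twice} is
$2\re\sum_pf_{v_p}W_p+O(W\cE)$. By \eqref{fourth}, the sum on its left side is
$\sum_iF^iW_{i\bar i}+O(\sum_iF^i|D_ig|+W\cE)$. As $\ov{a_i}W_i=O(|D_ig|)$, this
proves \eqref{LW}.

Next, $D_i|Du|^2=\sum_l(u_{li}u_{\bar l}+u_lu_{i\bar l})=O(m_i)$. Using
\eqref{third} and then \eqref{once}, we find
\[
\begin{aligned}
\sum_iF^iD_{\bar i}D_i|Du|^2
&=\cE-\cF+2\re\sum_{i,l}F^ig_{i\bar il}u_{\bar l}+O\Big(\sum_iF^im_i\Big)\\
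&=\cE+2\re\sum_pf_{v_p}D_p|Du|^2+O\Big(1+\sum_iF^im_i\Big).
\end{aligned}
\]
Since $\sum_iF^im_i\leq\sqrt{\cE\cF}$, it follows that
$L|Du|^2\geq\frac12\cE-C\cF-C$. Also $F^i\lambda_i\leq1$ because $t_i\geq0$, so
\[
Lu=\sum_iF^i(\lambda_i-\chi_{i\bar i})+O(1)\leq C-\varepsilon\cF .
\]
Choosing $B$ so that $B\varepsilon\cF$ cancels the term $-C\cF$ gives
\eqref{Lw}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We use the test function
\[
\Phi=\log W+e^{Nw},
\]
where $N>0$ is a constant to be chosen. The theorem reduces to the following
differential inequality.

\medskip
\textbf{Claim.} \emph{There is a uniform constant $C_1$ such that, at every
point of $M$ and for every $\tau\in(0,1]$,}
\begin{equation}\label{claim}
L\log W\geq-\tau|D\log W|_F^2-\frac{C_1}{\tau}\,\cE .
\end{equation}

Assume the Claim, and let $\Phi$ attain its maximum at $z_0$. At this point
$L\Phi\leq0$ and $D\log W=-Ne^{Nw}Dw$. Take $\tau=e^{-Nw(z_0)}\in(0,1]$. Then
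$\tau|D\log W|_F^2$ equals the last term of
\[
Le^{Nw}=Ne^{Nw}Lw+N^2e^{Nw}|Dw|_F^2 .
\]
Hence \eqref{claim} and \eqref{Lw} give, at $z_0$,
\[
0\geq e^{-Nw}L\Phi\geq NLw-C_1\cE\geq\Big(\frac N2-C_1\Big)\cE-CN .
\]
With $N=2C_1+2$ we obtain $\cE(z_0)\leq C$, and so $W(z_0)\leq C$ by \eqref{E}.
Since $w$ is uniformly bounded and $\Phi\leq\Phi(z_0)$, we have $W\leq C$ on
$M$, as required.

It remains to prove the Claim. The main step is the following inequality.

\begin{lemma}\label{key}
For every index $i$ and all $\xi,\zeta\in\mathbb{C}^n$,
\[
\Big|\sum_j\xi_j\Big|\leq
\Big(\frac{W}{F^i}\Big)^{1/2}\Big(H(\xi)+\sum_jb^{ij}|\zeta_j|^2\Big)^{1/2}
+C_0\sum_j|\xi_j-\zeta_j| .
\]
\end{lemma}

\begin{proof}
The last sum in \eqref{expand} is symmetric in $i$ and $j$, so
$F^i-F^j=(\lambda_j-\lambda_i)b^{ij}$. Since $1/F^i=\lambda_i+t_i$, we also have
$H^{ij}/F^i=F^j-(\lambda_i+t_i)b^{ij}$. Thus, for all $j$, including $j=i$,
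\begin{equation}\label{identity}
F^i=\frac{H^{ij}}{F^i}+(\lambda_j+t_i)\,b^{ij}.
\end{equation}
Multiply by $\xi_j$ and sum over $j$:
\[
F^i\sum_j\xi_j=\frac{1}{F^i}\sum_jH^{ij}\xi_j
+\sum_j(\lambda_j+t_i)b^{ij}\zeta_j
+\sum_j(\lambda_j+t_i)b^{ij}(\xi_j-\zeta_j).
\]
By Lemma \ref{bounds}(2), the last term has modulus at most
$C_0F^i\sum_j|\xi_j-\zeta_j|$. Since $H\geq0$ and $H^{ii}=(F^i)^2$, the first
term has modulus at most $H(\xi)^{1/2}$. By the Cauchy--Schwarz inequality, the
first two terms together have modulus at most
\[
\Big(1+\sum_j(\lambda_j+t_i)^2b^{ij}\Big)^{1/2}
\Big(H(\xi)+\sum_jb^{ij}|\zeta_j|^2\Big)^{1/2}.
\]
Finally, by Lemma \ref{bounds}(1)--(3),
\[
\begin{aligned}
1+\sum_j(\lambda_j+t_i)^2b^{ij}
&=(\lambda_i+t_i)F^i+\sum_j\lambda_j^2b^{ij}+t_i\sum_j(2\lambda_j+t_i)b^{ij}\\
&\leq\big(\sigma_1(\lambda)+C_0+2nC_0^2\big)F^i\leq WF^i .
\end{aligned}
\]
Dividing by $F^i$ completes the proof.
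\end{proof}

\begin{proof}[Proof of the Claim]
The constants below do not depend on $\tau$. For each $i$, apply Lemma \ref{key}
with $\xi_j=g_{j\bar ji}$ and $\zeta_j=g_{i\bar jj}$. Then $\sum_j\xi_j=W_i$,
and $\xi_j-\zeta_j=O(W)$ by \eqref{codazzi}. As $i$ varies, the expressions
$H(\xi)+\sum_jb^{ij}|\zeta_j|^2$ consist of distinct summands of \eqref{G}, so
they add up to at most $\cG$. We square the inequality of the lemma, using
$(1-\frac\tau2)(x+y)^2\leq x^2+\frac2\tau y^2$, multiply by $F^i$ and sum over
$i$. This gives
\begin{equation}\label{AY}
\Big(1-\frac\tau2\Big)|DW|_F^2\leq W\cG+\frac C\tau W^2\cF .
\end{equation}

To handle the error term in \eqref{LW}, we show that for all $i,p,q$
\begin{equation}\label{all}
F^i|g_{p\bar qi}|^2\leq C(W\cG+W^2\cF).
\end{equation}
By \eqref{W} and \eqref{G}, for $j\neq i$ and any $l$, both
$F^i|g_{i\bar jl}|^2$ and $F^i|g_{j\bar il}|^2$ are at most $2W\cG$. The first
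of these bounds and \eqref{codazzi} give \eqref{all} when $q\neq i$. The second
gives it when $q=i\neq p$. The remaining component is
$g_{i\bar ii}=W_i-\sum_{j\neq i}g_{j\bar ji}$, for which we use the case
$q\neq i$ together with \eqref{AY} for $\tau=1$.

It follows from \eqref{all} that
\[
C\sum_iF^i|D_ig|\leq C\sqrt{\cF}\,\big(W\cG+W^2\cF\big)^{1/2}
\leq\frac\tau2\,\cG+\frac C\tau W\cF .
\]
Insert this in \eqref{LW}, and then use \eqref{AY} and $\cF\leq\cE$:
\[
LW\geq\Big(1-\frac\tau2\Big)\cG-\frac C\tau W\cE
\geq(1-\tau)\frac{|DW|_F^2}{W}-\frac{C_1}\tau W\cE .
\]
Since $L\log W=LW/W-|DW|_F^2/W^2$, this is \eqref{claim}. The proof of Theorem
\ref{thm1} is complete.
\end{proof}

\end{document}
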